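# Sharp asymptotics for the Bad Santa problem

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Bad Santa problem of King, Phillips, Saia and Young, an algorithm sees $k+1$ streams of $n$ bits, each at least half ones. It must query a one with probability 1 while minimizing the expected number of queries. They proved $\Theta(\sqrt n)$ for one stream, and $O(\log^{(k)}n+k)$ and $\Omega(\log^{(2k)}n)$ for $k+1$ streams, and asked whether the gap can be closed.

We close it, and show that neither multi-stream bound is tight. Up to a factor $1+o(1)$, the optimum is $c\sqrt n$ for one stream, with an explicit $c\approx0.537$. It is $\ln n/(2\ln\ln n)$ for two streams, and $\ln^{(k)}n/\ln^{(k+1)}n$ for $k+1\ge3$ streams. We obtain equally sharp results for every fixed fraction of zeros. If the zeros stay in the same positions, as with permanently faulty transmitters, the optimum for $k\ge1$ falls to $\ln^{(2k)}n/\ln^{(2k+1)}n$.

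## 1. The problem and the results

Fix $\beta\in(0,1)$ and put $z=\lfloor\beta n\rfloor$. An input consists of $K$ *rounds*, each a string of $n$ bits with at most $z$ zeros. The bits pass by in order. The algorithm may query a bit as it passes, and it stops on querying a one. It must succeed with probability 1 on every input. As in [1], the adversary knows the algorithm but not its random choices.

Let $Q_K(n,\beta)$ be the least possible worst-case expected number of queries. We write $\ln^{(i)}$ for the $i$-fold iterated logarithm, with $\ln^{(0)}n=n$, and $\log^*n$ for the least $i$ with $\ln^{(i)}n\le1$. We write $x_+=\max(x,0)$.

### Previous results

King, Phillips, Saia and Young [1, 2] introduced the problem, with $\beta=1/2$, as the listening primitive of their energy-efficient radio broadcast protocols. A bit is a time slot, a zero is a faulty sender, and a query is a slot spent awake. They proved:

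- $Q_1(n,\frac12)=\Theta(\sqrt n)$.
- $Q_{k+1}(n,\frac12)=O(\log^{(k)}n+k)$ and $Q_{k+1}(n,\frac12)=\Omega(\log^{(2k)}n)$ for $k\ge1$.
- In particular, $O(\log^*n)$ rounds allow $O(\log^*n)$ expected queries.

The indexing here follows the proofs in [1], which use $k+1$ streams. Closing the multi-round gap is the first open problem listed in [1]. I know of no later improvement of these bounds.

### New results

Define
$$h=\lceil1/\beta\rceil-1,\qquad \gamma=\lceil1/\beta\rceil-1/\beta\in[0,1),\qquad
F_\beta(L)=\begin{cases}L/\ln(1/\gamma)&\text{if }\gamma>0,\\ L/\ln L&\text{if }\gamma=0,\end{cases}$$
and
$$J=\int_0^\infty\frac{dx}{(x+e^{-1-x})^2}\approx3.47 .$$

**Theorem 1.** Fix $\beta\in(0,1)$.

1. $Q_1(n,\frac12)\sim\sqrt{n/J}$. If $\beta>\frac12$, then $Q_1(n,\beta)\sim(2\beta-1)n$.
2. $Q_2(n,\frac12)\sim\dfrac{\ln n}{2\ln\ln n}$.
3. In every other case,
$$Q_K(n,\beta)\sim F_\beta\big(\ln^{(Kh-1)}n\big).$$

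Part 3 is uniform in $K$: the ratio of the two sides tends to 1 whenever $\ln^{(Kh-1)}n\to\infty$, even if $K$ depends on $n$.

**Corollary 2.** For fixed $\beta$ and $K=K(n)$, the cost $Q_K(n,\beta)$ is bounded if and only if $K\ge(\log^*n)/h-O(1)$.

Call an input *persistent* if the zeros of all rounds lie in one common set of at most $z$ positions. This models a fixed set of faulty senders. Let $R_K(n,\beta)$ be the optimal cost on persistent inputs.

**Theorem 3.** For fixed $\beta\le\frac12$ and fixed $K\ge2$,
$$R_K(n,\beta)\sim F_{\beta/K}\big(\ln^{(\lceil K/\beta\rceil-2)}n\big).$$

For $\beta=1/2$ the comparison is as follows.

| Rounds | Previously known | This paper |
|---|---|---|
| $1$ | $\Theta(\sqrt n)$ | $\sim\sqrt{n/J}$ |
| $2$ | $\Omega(\log\log n)$, $O(\log n)$ | $\sim\ln n/(2\ln\ln n)$ |
| $k+1\ge3$ | $\Omega(\log^{(2k)}n)$, $O(\log^{(k)}n+k)$ | $\sim\ln^{(k)}n/\ln^{(k+1)}n$ |
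| $\log^*n$ | $O(\log^*n)$ | $\Theta(1)$ |
| $k+1\ge2$, persistent | $O(\log^{(k)}n+k)$ | $\sim\ln^{(2k)}n/\ln^{(2k+1)}n$ |

A footnote in [1] suggests that changing the fraction $1/2$ affects only constant factors. Theorem 1 shows that the fraction in fact determines the number of logarithms. For example, $Q_1(n,\frac14)\sim\ln^{(2)}n/\ln^{(3)}n$.

In radio terms, these theorems give the asymptotically optimal awake time of a listener that must hear one of $n$ scheduled senders, each transmitting $K$ times. The lower bounds concern this primitive, not arbitrary broadcast protocols.

We build on three ideas from [1]: sampling before scanning, sample sizes that grow as a tower, and hard inputs in which a random prefix is followed by a run of zeros. We also use the minimax theorem, in the manner of Yao [3], and elementary inequalities.

Implicit constants may depend on $\beta$. We usually omit $n$ and $\beta$ from $Q_K$ and $F$.

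## 2. Reduction to one round with a penalty

An algorithm sees only zeros until it stops. A deterministic algorithm is therefore a list of *selected* sets $S_1,\dots,S_K\subseteq[n]$, whose elements it queries in order until it finds a one. It is correct if and only if some $|S_i|>z$. There are finitely many inputs, so an algorithm that always succeeds with probability 1 is a distribution over correct deterministic algorithms.

Let $c(S,Z)$ be the number of queries in a round with selected set $S$ and zero set $Z$. The round *misses* if $S\subseteq Z$. For $P\ge0$, define
$$V(P)=\min_\mu\ \max_{|Z|\le z}\ \mathbb E_{S\sim\mu}\big[c(S,Z)+P\cdot\mathbf 1_{S\subseteq Z}\big],$$
where $\mu$ ranges over all distributions on subsets of $[n]$.

**Lemma 4.** $Q_{K+1}=V(Q_K)$. Also $Q_{K+1}\le Q_K\le n$.

*Proof.* The inequalities are immediate. To get $Q_{K+1}\le V(Q_K)$, use an optimal $\mu$ in the first round. After a miss, run an optimal $K$-round algorithm with fresh randomness.

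For the converse, the minimax theorem gives a distribution of $Z$ against which every $S$ has expected penalized cost at least $V(Q_K)$. It also gives a distribution of $K$-round inputs against which every correct deterministic algorithm costs at least $Q_K$. Draw the first round and the remaining rounds independently from these two distributions.

Consider a correct algorithm $(S_1,\dots,S_{K+1})$. If $|S_1|>z$, the first round never misses. Otherwise $(S_2,\dots,S_{K+1})$ is correct, so a miss costs at least $Q_K$ further queries in expectation. In both cases the expected cost is at least $V(Q_K)$. ∎

## 3. The main estimate

**Proposition 5.**

- **(A)** $V(P)\sim F(\ln^{(h)}P)$ as $P\to\infty$, uniformly over $n\ge P$.
- **(B)** If $h\ge2$, then $Q_1\sim F(\ln^{(h-1)}n)$.

We prove both parts together. In case (A) put $s=h$. In case (B) put $s=h-1$ and $P=n$. In both cases set
$$L=\ln^{(s)}P,\qquad E_0=L,\qquad E_{i+1}=e^{E_i}.$$
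Then $s\ge1$, $E_s=P\le n$ and $L\le\ln n$. We must show that the optimum is $(1+o(1))F(L)$ as $L\to\infty$.

Since $1/\beta=h+1-\gamma$,
$$0\le n-(h+1-\gamma)z<1/\beta. \tag{1}$$
Fix $\varepsilon\in(0,1)$ and assume that $L$ is large in terms of $\beta$ and $\varepsilon$.

### 3.1 Upper bound

To *sample at rate $\rho$* is to select each position independently with probability $1-e^{-\rho/z}\le\rho/z$. In an interval with $az$ zeros and $bz$ ones, this selects at most $\rho a$ zeros in expectation, and it misses with probability $e^{-\rho b}$.

To take *$q$ stratified samples* from an interval of $z$ positions, view it as a real interval made of $z$ unit cells. Cut it into $q$ equal pieces, choose an independent uniform point in each piece, and select the cells that are hit. If a fraction $a$ of the positions are ones, the AM–GM inequality bounds the miss probability by $(1-a)^q$.

The next lemma shows that a second interval can be sampled much more densely than the first at almost no cost. If the second interval has many zeros, then the first has many ones, so the second is rarely reached.

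**Lemma 6.** Let $I,I'$ be consecutive intervals of lengths $z$ and $(1-\theta)z$, where $0\le\theta\le1$. Suppose they contain at most $z$ zeros in total. Take $q$ stratified samples from $I$, and independently sample $I'$ at rate $\omega q$, where $\omega>0$. Then the expected number of queried zeros is at most $q+\omega$, and the miss probability is at most $(\theta+1/\omega)^q$.

*Proof.* Let $I$ contain $az$ ones. Then $I'$ contains at most $az$ zeros. The expected number of queried zeros is thus at most $q+e^{-aq}\omega qa\le q+\omega$.

Put $y=1-a$. The interval $I'$ contains at least $(y-\theta)_+z$ ones, so the miss probability is at most $(ye^{-\omega(y-\theta)_+})^q$. Finally,
$$ye^{-\omega(y-\theta)_+}\le\theta+(y-\theta)_+e^{-\omega(y-\theta)_+}\le\theta+1/\omega.\qquad∎$$

**The algorithm.** Put
$$q=\lceil(1+\varepsilon)F(L)\rceil,\qquad\omega=q/\ln q,\qquad d=\lceil z/L\rceil.$$
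Split the last $(h-1)(z+d)$ positions into consecutive intervals $I_1,\dots,I_{h-1}$ of length $z+d$. Let $I$ be the first $z$ positions, and let $I'$ be the next $\min\{z,\ n-hz-(h-1)d\}$ positions. By (1), these intervals fit, and $|I'|=(1-\theta)z$ with $\theta\le\gamma+O(1/L)$.

Use Lemma 6 on $I,I'$, and independently sample each $I_i$ at rate $LE_i$. In case (B), select all of $I_{h-1}$ instead of sampling it. This guarantees success, since $|I_{h-1}|>z$.

**Analysis.** The probability of missing in $I\cup I'$ is at most
$$\Big(\gamma+O(1/L)+\frac{\ln q}{q}\Big)^q\le e^{-(1+\varepsilon/2)L}=\frac{e^{-\varepsilon L/2}}{E_1}.$$
Indeed, if $\gamma>0$, the base tends to $\gamma$ and $q\ge(1+\varepsilon)L/\ln(1/\gamma)$. If $\gamma=0$, the base is $O(\ln^2L/L)$ and $q\ge(1+\varepsilon)L/\ln L$.

Each $I_i$ contains at least $d\ge z/L$ ones, so its sample misses with probability at most $e^{-E_i}=1/E_{i+1}$. By independence, $I_i$ is reached with probability at most $e^{-\varepsilon L/2}/E_i$, and the whole round misses with probability at most $e^{-\varepsilon L/2}/E_h$.

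Each sampled $I_i$ therefore contributes at most $Le^{-\varepsilon L/2}=o(1)$ queried zeros in expectation. In case (A), the expected penalty is $o(1)$ because $P=E_h$. In case (B), the final scan contributes $o(1)$ because $n=E_{h-1}$. At most one query returns a one, so the total is at most
$$1+q+\omega+o(1)=(1+\varepsilon+o(1))F(L).$$

**Remark 7.** The only property of the input used here is that every interval of at most $2z$ positions contains at most $z$ zeros.

### 3.2 Lower bound

We use new parameters:
$$q=\lfloor(1-\varepsilon)F(L)\rfloor,\qquad d=\Big\lfloor\frac z{L\ln L}\Big\rfloor,\qquad y_1=\lceil\gamma z\rceil+d,\qquad y_2=\dots=y_h=d.$$
Since $L\le\ln n$, we have $d\ge2\max(q,\ln n)$. Also every $y_i<z$.

Define $t_h=n$ and $t_{i-1}=t_i-(z-y_i)$. By (1),
$$z\le t_0=z+hd+O(1).$$

Consider the following distributions on zero sets of size exactly $z$.

- Under $\mathcal D_0$, $Z$ is a uniform $z$-subset of $[t_0]$.
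- Under $\mathcal D_i$, for $1\le i\le h$, $Z$ is a uniform $y_i$-subset of $[t_{i-1}]$ together with all of $(t_{i-1},t_i]$.

The adversary uses $\mathcal D_0$ with probability $1-\varepsilon$ and each other $\mathcal D_i$ with probability $\varepsilon/h$.

Fix a set $S$, with $|S|>z$ in case (B). We show that its expected cost, including the penalty in case (A), is at least $(1-\varepsilon-o(1))q$. Averaging then gives the same bound for randomized algorithms. Let $N_i=|S\cap[t_i]|$.

**Case $N_0\ge q$.** Under $\mathcal D_0$, the first $q$ elements of $S$ are all zeros with probability at least
$$1-q(t_0-z)/t_0=1-O(1/\ln L).$$
This gives the required bound.

**Case $N_0<q$.** Suppose, for a contradiction, that the expected cost is below $q$. Then for each $i\ge1$, the expected cost under $\mathcal D_i$ is at most $hq/\varepsilon\le L^2$.

Let $p_i$ be the probability under $\mathcal D_i$ that $S\cap[t_{i-1}]\subseteq Z$. On this event, all elements of $S\cap[t_i]$ are zeros and are queried. Hence
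$$p_iN_i\le L^2\quad(1\le i\le h),\qquad\text{and in case (A),}\quad p_hP\le L^2. \tag{2}$$
Moreover, when $N_{i-1}<y_i$,
$$p_i=\prod_{l=0}^{N_{i-1}-1}\frac{y_i-l}{t_{i-1}-l}\ge\Big(\frac{y_i-N_{i-1}}{t_{i-1}}\Big)^{N_{i-1}}. \tag{3}$$

We claim that
$$p_i\ge L^4/E_i\qquad(1\le i\le s). \tag{4}$$
For $i=1$, (3) and $N_0<q\le d/2$ give
$$p_1\ge\Big(\frac{\gamma z+d/2}{t_0}\Big)^q=e^{-(1-\varepsilon+o(1))L}\ge\frac{L^4}{E_1}.$$
Here the base tends to $\gamma$ if $\gamma>0$, and is asymptotic to $1/(2L\ln L)$ if $\gamma=0$.

Suppose (4) holds for some $i<s$. By (2), $N_i\le E_i/L^2$. Since $E_i\le E_{s-1}\le\ln n$, we also have $N_i\le d/2$. Using (3) and $d/(2n)\ge L^{-2}$, we get
$$p_{i+1}\ge(L^{-2})^{E_i/L^2}\ge e^{-E_i/2}\ge L^4/E_{i+1}.$$
This proves (4).

In case (A), (4) gives $p_hP\ge L^4$, contradicting (2).

In case (B), (2) and (4) give $N_{h-1}\le n/L^2$. However, $|S|\ge z+1$, and only $z-d$ positions follow $t_{h-1}$. So $N_{h-1}\ge d+1>z/(L\ln L)>n/L^2$, again a contradiction.

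Letting $\varepsilon\to0$ in both bounds proves Proposition 5. ∎

## 4. One round when $\beta\ge1/2$

This section proves part 1 of Theorem 1.

### 4.1 The case $\beta>1/2$

A correct set $S$ has at least $2z-n+1$ elements in $[z]$. The input $Z=[z]$ therefore forces that many queries.

For the upper bound, select each of the first $n-z-1$ positions independently with probability $n^{-1/2}$, and select all of the last $z+1$. If the first part has $k$ ones, the second has at most $2z-n+1+k$ zeros. The expected cost is at most
$$\sqrt n+(2z-n+2)+ke^{-k/\sqrt n}=(2\beta-1)n+O(\sqrt n).$$

### 4.2 Identities for $\beta=1/2$

For the rest of this section, let $m=z=\lfloor n/2\rfloor$. For $x\ge0$, define the functions
$$u=e^{-1-x},\qquad g=\frac1{x+u},\qquad A=xg,\qquad j=(1+x)g.$$
Thus $J=\int_0^\infty g^2\,dx$. Differentiation gives
$$g'=-(1-u)g^2,\qquad A'=jug,\qquad j'=\big((2+x)u-1\big)g^2. \tag{5}$$
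So $g$ decreases from $e$ to $0$, $A$ increases from $0$ to $1$, and $j$ decreases from $e$ to $1$.

We have $jug^2=gA'=g^2+xgg'$ and $(j-1)g^2=-gg'$. Integrating these, the first by parts, gives
$$\int_0^\infty jug^2\,dx=\int_0^\infty gA'\,dx=\frac J2,\qquad\int_0^\infty jg^2\,dx=J+\frac{e^2}2. \tag{6}$$

Define the decreasing function $G:[0,1]\to[0,e]$ by $G(A(x))=g(x)$ and $G(1)=0$. By (6), $\int_0^1G=J/2$. Moreover,
$$(1-\sigma)\alpha+\sigma\ln(1/\sigma)\,G(\alpha)\le1\qquad(0\le\alpha\le1,\ 0<\sigma<1). \tag{7}$$
This is clear for $\alpha=1$. For $\alpha=A(x)$, the left side equals $g\cdot\big(x+\sigma(\ln(1/\sigma)-x)\big)$. It is maximized at $\sigma=u$, where it equals 1.

### 4.3 Upper bound

Since $G$ is decreasing and at most $e$,
$$\sum_{i=1}^q\lfloor qG(i/q)\rfloor\ge q^2J/2-(e+1)q.$$
Choose an integer $q=\sqrt{2m/J}+O(1)$ for which the right side is at least $m$.

Cut $[m]$ into consecutive blocks of lengths $\lfloor qG(1/q)\rfloor,\lfloor qG(2/q)\rfloor,\dots$, truncating the last block. This produces $a\le q$ nonempty blocks, with lengths $b_1\ge\dots\ge b_a$ satisfying $b_i\le qG(i/q)$. Put $w=\lceil n^{1/4}\rceil$ and $r=\lfloor(a-1)/w\rfloor$.

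The algorithm makes the following selections independently.

1. Select one uniform position in each of the $a$ blocks.
2. Cut the next $rw$ positions into $r$ blocks of length $w$, and select one uniform position in each.
3. Select all remaining positions.

At least $a+(n-m-rw)\ge m+1$ positions are selected, so the algorithm is correct.

Fix an input. Let block $i$ of phase 1 contain $k_i$ ones, and put
$$k=\sum_ik_i,\qquad\sigma_i=\prod_{l\le i}(1-k_l/b_l),\qquad\sigma_0=1,\qquad\sigma=\sigma_a.$$
There are at most $k$ zeros after position $m$.

Suppose the $rw$ positions of phase 2 contain $y$ ones. Then phase 2 misses with probability at most $e^{-y/w}$. Since $rw\ge a-w$, the number of zeros in phase 3 is at most
$$k-(rw-y)\le(k-a)_++w+y.$$
Given a miss in phase 1, the expected further cost is therefore at most
$$r+1+e^{-y/w}\big((k-a)_++w+y\big)\le(k-a)_++O(n^{1/4}).$$
So the total expected cost is at most $C+O(n^{1/4})$, where
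$$C=\sum_{i=1}^a i(\sigma_{i-1}-\sigma_i)+\sigma\max(a,k).$$

We show that $C\le q$. If $\sigma=0$ or $k\le a$, then $C\le a\le q$.

Otherwise $0<\sigma<1$. For $v\in(\sigma,1]$, let $i(v)$ be the index with $\sigma_{i(v)}<v\le\sigma_{i(v)-1}$. We have
$$k_i=b_i(1-\sigma_i/\sigma_{i-1})\le b_i\int_{\sigma_i}^{\sigma_{i-1}}\frac{dv}v.$$
The function $b_{i(v)}$ is nondecreasing in $v$, while $1/v$ is decreasing. Chebyshev's integral inequality for oppositely ordered functions gives
$$k\le\int_\sigma^1\frac{b_{i(v)}}v\,dv\le\frac{\ln(1/\sigma)}{1-\sigma}\int_\sigma^1b_{i(v)}\,dv.$$
Applying (7) with $\alpha=i(v)/q$, we conclude that
$$C\le\frac1{1-\sigma}\int_\sigma^1\Big[(1-\sigma)\,i(v)+\sigma\ln(1/\sigma)\,b_{i(v)}\Big]dv\le q.$$
Thus $Q_1(n,\frac12)\le\sqrt{n/J}+O(n^{1/4})$.

### 4.4 Lower bound

Fix $X>0$ and a positive integer $M$. Put $\Delta=X/M$ and $x_i=i\Delta$, and write $u_i,g_i,j_i$ for the values at $x_i$. For $1\le i\le M$, define
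$$w_i=g_i^2\Delta,\qquad\tau_i=j_iu_iw_i,\qquad\text{and let}\quad\lambda=\sqrt{m\Big/\sum_i\tau_i}.$$
Starting at position 1, place consecutive windows $W_1,\dots,W_M$ of lengths $\lfloor\tau_i\lambda^2\rfloor$. They fit inside $[m]$.

**The hard distribution.** The adversary picks $i$ with probability proportional to $w_i$. It puts $k_i=\lfloor j_i\lambda\rfloor$ ones on a uniform $k_i$-subset of $W_i$. All other positions of $[m+k_i]$ are zeros, and all later positions are ones. For large $n$ this is well defined, and it gives exactly $m$ zeros.

Fix a correct set $S$. Let $C_i$ be its expected cost given $i$, and put
$$B_i=\frac{|S\cap(W_1\cup\dots\cup W_i)|}\lambda,\qquad D_i=(j_i-B_i)_+.$$
In particular $B_0=0$ and $D_0=e$. Below, $o(1)$ refers to $n\to\infty$ with $X,M$ fixed, and it is uniform in $S$.

**The cost for one window.** Let $t=|S\cap W_i|$. The probability that $S$ misses the ones in $W_i$ is at least
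$$\exp\big(-j_it/(\tau_i\lambda)\big)-o(1).$$
For $t\le\lambda^{3/2}$, this holds because the probability equals
$$\prod_{l=0}^{k_i-1}\Big(1-\frac t{|W_i|-l}\Big)=\exp\Big(-(1+o(1))\frac{j_it}{\tau_i\lambda}\Big).$$
For $t>\lambda^{3/2}$, it holds because the exponential is itself $o(1)$.

The cost is always at least $\lambda B_{i-1}$. After a miss in $W_i$, it is at least
$$|S\cap[m+k_i]|\ge m+1-(n-m-k_i)\ge k_i.$$
Since $(j_i-B_{i-1})_+\ge D_i$, it follows that
$$\frac{C_i}\lambda\ge B_{i-1}+D_i\exp\Big(-\frac{B_i-B_{i-1}}{u_iw_i}\Big)-o(1).$$
The tangent to $e^{-y}$ at $y=1+x_i$ gives $e^{-y}\ge u_i(2+x_i-y)$. Therefore
$$\frac{w_iC_i}\lambda\ge w_iB_{i-1}+w_iu_i(2+x_i)D_i-D_i(B_i-B_{i-1})-o(1). \tag{8}$$

**Summing over windows.** If $D_i>0$, then $B_i=j_i-D_i$. Also $B_{i-1}\ge j_{i-1}-D_{i-1}$ always. Hence, whether or not $D_i=0$,
$$\begin{aligned}D_i(B_i-B_{i-1})&\le D_i(j_i-j_{i-1})+D_i(D_{i-1}-D_i)\\&\le D_i(j_i-j_{i-1})+\tfrac12(D_{i-1}^2-D_i^2).\end{aligned}$$
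By (5), $j_i-j_{i-1}=w_i\big((2+x_i)u_i-1\big)+O_X(\Delta^2)$. Substitute these into (8) and sum, using $0\le D_i\le e$. The squares telescope, leaving
$$\frac1\lambda\sum_iw_iC_i\ge\sum_iw_i(B_{i-1}+D_i)-\frac{e^2}2-O_X(\Delta)-o(1).$$

Put $\bar B_i=\min(B_i,e)$. Since $j_i\le e$,
$$B_{i-1}+D_i\ge j_i-(\bar B_i-\bar B_{i-1}).$$
Also $\sum_iw_i(\bar B_i-\bar B_{i-1})\le e^3\Delta$. The resulting bound no longer depends on $S$, so
$$\liminf_{n\to\infty}\frac{Q_1(n,\frac12)}{\sqrt m}\ge\frac{\sum_iw_ij_i-e^2/2-O_X(\Delta)}{\big(\sum_iw_i\big)\sqrt{\sum_i\tau_i}}.$$

Let $M\to\infty$ and then $X\to\infty$. By (6), the right side tends to $J/(J\sqrt{J/2})=\sqrt{2/J}$. This matches the upper bound and completes part 1 of Theorem 1. ∎

## 5. Many rounds

**Proof of Theorem 1, parts 2 and 3.** By Lemma 4, Proposition 5(A) and part 1,
$$Q_2(n,\tfrac12)\sim F_{1/2}\big(\ln Q_1(n,\tfrac12)\big)\sim\frac{\ln n}{2\ln\ln n}.$$
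This is part 2. The case $K=1$ of part 3 is Proposition 5(B).

Now let $K\ge2$. Write $L_i=\ln^{(ih-1)}n$, so that $L_{i+1}=\ln^{(h)}L_i$. To see that errors do not accumulate, we first show that there is a constant $L_*=L_*(\beta)$ such that
$$L_i\ge L_*\quad\Longrightarrow\quad L_i^{1/3}\le Q_i\le L_i^3. \tag{9}$$

For $i=1$, this follows from part 1 and Proposition 5(B).

Suppose $L_{i+1}\ge L_*$. By induction, $\ln Q_i$ and $\ln L_i$ are within a factor 3 of each other. Taking further logarithms of large numbers preserves this, so $\ln^{(h)}Q_i$ is within a factor 3 of $L_{i+1}$. For $L_*$ large enough, Lemma 4 and Proposition 5(A) give
$$\tfrac14F(L_{i+1})\le Q_{i+1}\le4F(L_{i+1}). \tag{10}$$
This implies (9) for $i+1$, with $L_*$ independent of $i$.

Now let $L_K\to\infty$, with $(K,\beta)\ne(2,\frac12)$. Then $\ln Q_{K-1}\sim\ln L_{K-1}$, uniformly in $K$. For $K\ge3$ this follows from (10), and for $K=2$ it follows from the one-round results. Hence $\ln^{(h)}Q_{K-1}\sim L_K$, and
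$$Q_K=V(Q_{K-1})\sim F\big(\ln^{(h)}Q_{K-1}\big)\sim F(L_K).\qquad∎$$

**Proof of Corollary 2.** If $\log^*n-Kh\to\infty$ along a subsequence, then $L_K\to\infty$ along it, and $Q_K$ is unbounded by Theorem 1.

Conversely, suppose $\log^*n-Kh\le C$. For large $n$, let $i\le K$ be the largest index with $L_i\ge L_*$. If $i=K$, then $\log^*L_i\le C+1$. If $i<K$, then $\ln^{(h)}L_i<L_*$. In both cases $L_i$ is bounded, and (9) gives $Q_K\le Q_i\le L_i^3=O(1)$. ∎

## 6. Persistent faults

**Proof of Theorem 3.** Concatenate the $K$ rounds into a string of length $Kn$. We compare with the one-round problem of length $Kn$ and zero fraction $\beta/K$. That problem allows the same number $z=\lfloor\beta n\rfloor$ of zeros. Since $\beta/K\le1/4$, Proposition 5(B) gives
$$Q_1(Kn,\beta/K)\sim F_{\beta/K}\big(\ln^{(\lceil K/\beta\rceil-2)}n\big).$$

*Lower bound.* Given $Z\subseteq[Kn]$ with $|Z|\le z$, let $\widehat Z$ consist of all positions congruent modulo $n$ to an element of $Z$. Then $\widehat Z$ is a persistent input, and it contains $Z$. Any selected set that finds a one on $\widehat Z$ also finds a one on $Z$, with no more queries. Thus $R_K(n,\beta)\ge Q_1(Kn,\beta/K)$.

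*Upper bound.* Since $2z\le n$, the positions in any interval of length at most $2z$ are distinct modulo $n$. On a persistent input, such an interval contains at most $z$ zeros. By Remark 7, the algorithm of Section 3.1, case (B), with parameters $(Kn,\beta/K)$, is correct on persistent inputs and obeys the same cost bound. Thus $R_K(n,\beta)\le(1+o(1))\,Q_1(Kn,\beta/K)$. ∎
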